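\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rat_thm}{Rationality Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\W{\mathcal W}
\def\PP{\mathcal P}
\def\NN{\mathcal N}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}
\def\cyc{\textnormal{cyc}}

\begin{document}

\title{Scl, swaps and short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Calegari's theorem that stable commutator length in a free
product of free Abelian groups is piecewise rational linear and computable. Words are recorded
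as permutations of their letters, and $\scl$ is compared directly with the transposition distance
to the permutations that keep the factors apart. A pigeonhole argument bounds the lengths of the
cycles that matter, and what remains is one finite linear program. No surfaces or sails are used,
and any number of factors is treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Stable commutator length is the rate at which the powers of a group element consume commutators.
It is a relative form of the Gromov norm, and by work of Bavard \cite{Bavard} it is dual to
quasimorphisms. It is easy to define and hard to evaluate; even in a finitely presented group its
values can be irrational \cite{Zhuang}. Against this background two theorems of Calegari stand out.
In free groups \cite{Calegari_free}, and more generally in free products of free Abelian groups
\cite{Calegari_sails}, $\scl$ is piecewise rational linear and can be computed. The purpose of this
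paper is to derive the second theorem directly from the definition in terms of commutators.

\subsection{Surfaces}

The proof in \cite{Calegari_sails} has a topological half and a polyhedral half. In the first,
$\scl$ is rewritten as an infimum over surfaces. These are made positive along the boundary, put in
transverse position, compressed, and cut into pieces with corners; conversely, pieces are reassembled
with an error that vanishes in the limit. Loops inside a single factor need separate bookkeeping, as
do products of more than two factors. In the second half the disks among the pieces are counted by a
Klein function, which is piecewise linear because the sail of a rational cone has finitely many faces.

Chen \cite{Chen_products} replaced the appeal to sails by a general finiteness lemma, and so
extended piecewise rational linearity (though not the algorithm) to free products of groups in which
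$\scl$ vanishes. There are related arguments of Brady--Clay--Forester \cite{BCF} for free groups,
Walker \cite{Walker} for free products of cyclic groups, and Chen \cite{Chen_graphs} for graphs of
groups. Each of them passes through a normal form for maps of surfaces.

\subsection{Permutations}

Bardakov \cite{Bardakov} expressed commutator length in a free group as a count of cycles, optimized
over the involutions which pair each letter of a word with an inverse letter. Bartholdi--Fialkovski--Ivanov
\cite{BFI} and Heuer \cite{Heuer} related his formula to rearrangements of subwords. We replace the
involution by an arbitrary permutation that respects the factors. The point of this paper is that all
the relevant quantities are then $1$-Lipschitz for the transposition metric, and that this one
observation does the work of the topological half of the proof.

Several other ingredients are borrowed. Counting transitions between positions, matching the counts,
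and realizing them by Eulerian circuits all come from \cite{Calegari_sails}, and our linear program is a
close relative of the one there. Ignoring whatever is left over inside the factors corresponds to the
relative surfaces of \cite{Chen_graphs}. Splitting a cycle at a repeated position is the turn surgery of
\cite{BCF}. The pigeonhole argument in Lemma~\ref{short_lemma} adapts a known way of bounding
minimal solutions of linear Diophantine systems; see Pottier \cite{Pottier}.

\subsection{Main result}

In \S~\ref{background_section} we fix notation and state the standard facts we need. In
\S~\ref{permutation_section} we define a combinatorial length $\ell$ and trap it between $\scl$ and $\cl$.
In \S~\ref{program_section} we show that only short cycles matter, and deduce the main theorem
of \cite{Calegari_sails}:

\begin{rat_thm}[Calegari]
Suppose $G$ is the free product of finitely many free Abelian groups of finite rank. On every finite
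dimensional rational subspace of $B_1^H(G)$ the function $\scl$ is piecewise rational linear, and an
algorithm computes it.
\end{rat_thm}

\section{Background}\label{background_section}

\subsection{Definitions}

Let $G$ be a group. For $g\in[G,G]$, let $\cl(g)$ be the least number of commutators
$[u,v]=uvu^{-1}v^{-1}$ needed to write $g$. If $g_1\cdots g_k\in[G,G]$, let $\cl(g_1+\dots+g_k)$ be the
minimum of $\cl(g_1'\cdots g_k')$ over conjugates $g_j'$ of the $g_j$, and put
\begin{equation}\label{scl_definition}
\scl(g_1+\dots+g_k)=\lim_{N\to\infty}\cl(g_1^N+\dots+g_k^N)/N.
\end{equation}
Let $C_1^H(G)$ be the real vector space with basis $G$, modulo the relations $hgh^{-1}=g$ and
$g^N=Ng$ for $N\in\Z$. Let $B_1^H(G)$ be the kernel of the natural map $C_1^H(G)\to H_1(G;\R)$.
The limit \eqref{scl_definition} exists, and extends to a pseudo-norm on $B_1^H(G)$; see
\cite[\S~2.6]{Calegari_scl}. This is needed to state the theorem, and it is all that we quote about $\scl$.

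A subspace is \emph{rational} if it is spanned by chains with rational coefficients. A function on it is
\emph{piecewise rational linear} if the subspace is a finite union of rational polyhedral cones, on each
of which the function is rational linear.

The next inequality is well known \cite{Bavard}; we include the proof.

\begin{lemma}\label{pants_lemma}
For all $g,h\in G$ we have $\scl(g+h-gh)\le 1/2$.
\end{lemma}
\begin{proof}
Since $gxh=[gx,hg^{-1}]\,hxg$, the element $g^2xh^2$ is a commutator times $(gh)x(gh)$, for any $x$.
By induction $g^{2N}h^{2N}(gh)^{-2N}$ is a product of $N$ commutators.
\end{proof}

\subsection{Swaps}

Permutations are composed as functions, and $\cyc(\sigma)$ is the number of cycles of $\sigma$, fixed
points included. The \emph{swap} at two distinct points $x,y$ replaces $\sigma$ by $\sigma\circ(x\ y)$;
that is, it exchanges their successors. It splits a cycle in two if $x$ and $y$ lie on the same cycle, and
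otherwise it joins two cycles. Hence the least number of swaps turning one permutation $\sigma$ of a
finite set $X$ into another permutation $\pi$ is
$$d(\sigma,\pi)=|X|-\cyc(\sigma^{-1}\pi).$$

\subsection{Circuits and linear programs}\label{standard_subsection}

A square matrix $M$ of non-negative integers is \emph{balanced} if, for each $t$, row $t$ and column $t$
have the same sum. Regard $M$ as a directed graph with $M_{t,t'}$ edges from $t$ to $t'$, and discard
isolated vertices. Euler's theorem says that if $M$ is balanced, each component of this graph has a closed
directed path using each of its edges exactly once \cite[\S~I.3]{Bollobas}.

We use linear programming duality \cite{Schrijver} in the following form. Given a rational matrix $\Phi$
and a rational vector $f$, one can compute a finite set $E$ of rational vectors such that
$$\min\{f\cdot x : \Phi x=b,\ x\ge0\}=\max_{\eta\in E}\ \eta\cdot b$$
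for every $b$ for which the minimum exists. (Take a point from each minimal face of the polyhedron
$\eta\Phi\le f$.) For rational $b$ the minimum is attained at a rational point.

\section{Words as permutations}\label{permutation_section}

From now on $G=*_iA_i$ is a nontrivial group as in the Rationality Theorem. Choose a basis of each $A_i$.
A \emph{letter} is a basis element or the inverse of one. A word is \emph{pure} if all its letters come from
one factor, and a \emph{relator} is a nonempty pure word representing $1$. By the standard presentation of
$G$, two words represent the same element exactly when they differ by insertions and deletions of relators.
We never require words to be reduced.

\subsection{The length $\ell$}

Let $X$ be a finite set whose points are labeled by letters, and let $\sigma$ be a permutation of $X$.
Each cycle of $\sigma$ spells a cyclic word, and hence a conjugacy class in $G$. Let $[\sigma]\in C_1^H(G)$
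be the sum of these classes. A cycle is \emph{null} if its class is trivial, and $\nu(\sigma)$ is the
number of null cycles. We call $\sigma$ \emph{pure} if each of its cycles spells a pure word.

\begin{lemma}\label{swap_lemma}
A swap either preserves $\nu(\sigma)$ and changes $[\sigma]$ by a chain of the form $\pm(g+h-gh)$, or
changes $\nu(\sigma)$ by $\pm1$ and preserves $[\sigma]$.
\end{lemma}
\begin{proof}
The swap trades two cycles spelling $g$ and $h$ for one spelling $gh$, or conversely. If none of
$g,h,gh$ is trivial, we are in the first case. Otherwise exactly one or all three are trivial. Then
$\nu$ changes by $\pm1$, and $g+h-gh=0$ in $C_1^H(G)$.
\end{proof}

\begin{definition}
The \emph{cost} for $\sigma$ of a pure permutation $\pi$ of $X$ is $d(\sigma,\pi)-\nu(\pi)$.
Let $\ell(\sigma)$ be the least cost of a pure permutation.
\end{definition}

The identity is pure, so $\ell(\sigma)$ is defined. By the triangle inequality, a swap changes
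$\ell(\sigma)$ by at most $1$.

\begin{lemma}\label{invariance_lemma}
The number $\ell(\sigma)$ depends only on the list of conjugacy classes spelled by the cycles of $\sigma$.
\end{lemma}
\begin{proof}
One can pass between any two nonempty words representing conjugate elements by rotating, and by inserting
and deleting relators. (To avoid the empty word, insert a spare relator first and delete it last.)
So it is enough to show that inserting a relator into a cycle does not change $\ell$.

Let $r_1,\dots,r_k$ be new points spelling a relator, and let $\gamma$ be the cycle $(r_1\ \cdots\ r_k)$.
Inserting these points after $x\in X$ turns $\sigma$ into $\sigma'=(\sigma\sqcup\gamma)\circ(x\ r_k)$.
If $\pi$ is a pure permutation of $X$, then
$$(\pi\sqcup\gamma)^{-1}\sigma'=(\pi^{-1}\sigma\sqcup\mathrm{id})\circ(x\ r_k).$$
The transposition on the right joins two cycles, so $d(\sigma',\pi\sqcup\gamma)=d(\sigma,\pi)+1$. Also
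$\nu(\pi\sqcup\gamma)=\nu(\pi)+1$. Thus $\pi\sqcup\gamma$ costs the same for $\sigma'$ as $\pi$ does for
$\sigma$. It remains to show that any pure permutation $\pi'$ of the enlarged set can be made to have
$\gamma$ as a cycle, without raising its cost for $\sigma'$.

For $j=1,\dots,k$ in turn, if $\pi'(r_j)\ne\gamma(r_j)$, swap $\pi'$ at $r_j$ and the point $y$ with
$\pi'(y)=\gamma(r_j)$. This keeps $\pi'$ pure, gives $r_j$ the right successor, and leaves the successors
of $r_1,\dots,r_{j-1}$ alone. If $j<k$ then $\gamma(r_j)=\sigma'(r_j)$, so the swap splits off $r_j$ as a
fixed point of $(\sigma')^{-1}\pi'$. Hence $d(\sigma',\pi')$ falls by $1$, while $\nu(\pi')$ falls by at most
$1$, by Lemma~\ref{swap_lemma}. If $j=k$, the swap splits off the null cycle $\gamma$ from a cycle of $\pi'$.
Hence $\nu(\pi')$ rises by $1$, while $d(\sigma',\pi')$ rises by at most $1$. In neither case does the
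cost go up.
\end{proof}

We may therefore write $\ell(g_1,\dots,g_k)$ for $\ell(\sigma)$, where the cycles of $\sigma$ spell
conjugates of $g_1,\dots,g_k$.

\subsection{Comparison with commutator length}

\begin{proposition}\label{comparison_proposition}
If $g_1,\dots,g_k$ are nontrivial and their product lies in $[G,G]$, then
$$2\,\scl(g_1+\dots+g_k)\ \le\ \ell(g_1,\dots,g_k)\ \le\ 2\,\cl(g_1+\dots+g_k)+k-2.$$
\end{proposition}
\begin{proof}
Let $\sigma$ be a permutation of a labeled set $X$ whose cycles spell the $g_j$. Each basis element has
exponent sum zero over $X$, so $[\tau]\in B_1^H(G)$ for every permutation $\tau$ of $X$. By
Lemmas~\ref{pants_lemma} and~\ref{swap_lemma}, the quantity
$$e(\tau)=2\,\scl([\tau])-\nu(\tau)$$
changes by at most $1$ under a swap. Now let $\pi$ be pure. The elements of any one factor $A_i$ spelled
by cycles of $\pi$ commute and have product $1$, so their sum has $\scl$ zero by \eqref{scl_definition}.
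Summing over the factors gives $\scl([\pi])=0$. Since $\nu(\sigma)=0$,
$$2\,\scl([\sigma])=e(\sigma)\le d(\sigma,\pi)+e(\pi)=d(\sigma,\pi)-\nu(\pi).$$
This proves the first inequality.

For the second, note that replacing two entries $g,h$ of a list by the single entry $gh$ is achieved by a
swap, and so changes $\ell$ by at most $1$. For any $g,u,v$ the element $g[u,v]$ is conjugate to
$(uvu^{-1})(v^{-1}g)$, and therefore
$$\ell(g[u,v])\le\ell(uvu^{-1},v^{-1}g)+1=\ell(v,v^{-1}g)+1\le\ell(g)+2.$$
Moreover $\ell(1)\le-1$, as one sees by taking $\pi=\sigma$ to be a cycle spelling a relator. By induction
$\ell(g)\le2\,\cl(g)-1$ for all $g\in[G,G]$. Finally, $\ell(g_1,\dots,g_k)\le\ell(g_1'\cdots g_k')+k-1$ for
any conjugates $g_j'$ of the $g_j$.
\end{proof}

\begin{example}
Let $a,b$ be letters from different factors, let $\sigma=(a\ \,b\ \,a^{-1}\ b^{-1})$, and let
$\pi=(a\ \,a^{-1})(b\ \,b^{-1})$. Then $\sigma^{-1}\pi$ is a $4$-cycle, so $\pi$ has cost $3-2=1$.
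This gives the familiar bound $\scl([a,b])\le1/2$.
\end{example}

\section{Linear programming}\label{program_section}

Fix words $w_1,\dots,w_m$ representing nontrivial elements $g_1,\dots,g_m$. Let $T$ be the set of all
positions in these words, let $n=|T|$, and let $s$ be the permutation of $T$ that moves each position to
the next one, cyclically, in its own word.

\subsection{Encoding permutations as matrices}

A \emph{typed} set is a finite set $X$ with a map $p:X\to T$. We call $p(x)$ the \emph{type} of $x$, and
label $x$ by the letter in position $p(x)$. A permutation $\pi$ of a typed set has the \emph{matrix}
$$M(\pi)_{t,t'}=\#\{x : p(x)=t,\ p(\pi x)=t'\}\qquad(t,t'\in T).$$
This matrix is balanced, it is the sum of the matrices of the cycles of $\pi$, and row $t$ sums to the
number of points of type $t$. Its support determines whether $\pi$ is pure. By Euler's theorem every
balanced matrix arises in this way, and arises from a single cycle if its graph is connected.

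Call a typed permutation $\sigma$ a \emph{cover} if $p\sigma=sp$. The cycles of a cover spell positive
powers of the $w_j$, so none is null, $G$ being torsion-free. All types in $w_j$ occur the same number
$c_j$ of times, and $[\sigma]=\sum c_jg_j$. We call $c=(c_1,\dots,c_m)$ the \emph{degree} of the cover.

\begin{lemma}\label{matching_lemma}
If $\sigma$ is a cover and $\pi$ is a permutation of the same typed set, then $\rho=\sigma^{-1}\pi$ satisfies
\begin{equation}\label{matching_equation}
M(\pi)_{t,s(t')}=M(\rho)_{t,t'}\qquad\text{for all }t,t'\in T.
\end{equation}
Conversely, if two typed permutations $\pi,\rho$ satisfy \eqref{matching_equation}, their underlying typed
sets can be identified so that $\sigma=\pi\rho^{-1}$ is a cover.
\end{lemma}
\begin{proof}
The permutation $\pi\rho^{-1}$ is a cover exactly when $p\pi=sp\rho$, that is, when the maps
$x\mapsto(px,p\pi x)$ and $x\mapsto(px,sp\rho x)$ coincide. Equation \eqref{matching_equation} says
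that corresponding fibers of these two maps have the same size. This gives the first claim. For the
second, identify corresponding fibers by any bijections.
\end{proof}

In this situation $\pi$, if pure, costs $|X|-\cyc(\rho)-\nu(\pi)$. So we want $\rho$ to have many cycles and
$\pi$ to have many null cycles, and the two permutations interact only through their matrices.

\subsection{Short cycles}

Put $K=(2n^2)^{2n}$ and $L=n^2K$. Call a typed permutation \emph{short} if all its cycles have length at most $L$.

\begin{lemma}\label{short_lemma}
Every typed permutation $\rho$ has the same matrix as a short one with at least as many cycles. Every pure
typed permutation $\pi$ has the same matrix as a short pure one with at least as many null cycles.
\end{lemma}
\begin{proof}
We show how to replace a cycle of length greater than $L$ by several shorter cycles with the same total
matrix; repeating this proves the lemma. Since $L\ge n$, such a cycle has two points of the same type. The
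swap at these points splits the cycle and preserves the matrix. This deals with $\rho$, and with the
cycles of $\pi$ that are not null.

For a null cycle of $\pi$ we must make sure that one of the new cycles is null. Let $M$ be the matrix of the
cycle and $\mu$ its largest entry, so that $\mu>K$. Define a linear map $\beta$ on $T\times T$ matrices, with
at most $2n$ coordinates, as follows. For each $t\in T$, take the sum of row $t$ minus the sum of column $t$.
For each basis element $a$ occurring in the $w_j$ with either sign, take the sum of the rows labeled $a$
minus the sum of the rows labeled $a^{-1}$. Because the factors are Abelian, a pure cycle is null exactly when
$\beta$ vanishes on its matrix. In particular $\beta(M)=0$.

For integers $0\le q<\mu$, let $M_q=\lfloor qM/\mu\rfloor$, rounding each entry down. The coefficients of
$\beta$ are $0$ or $\pm1$, and $\beta(M_q)=\beta(M_q-qM/\mu)$. Hence each coordinate of $\beta(M_q)$ is an
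integer of absolute value less than $n^2$, and $\beta(M_q)$ takes at most $K$ values. So
$\beta(M_q)=\beta(M_{q'})$ for some $q<q'$. Put $D=M_{q'}-M_q$. Then
$$\beta(D)=0,\qquad 0\le D\le (q'/\mu)M,$$
and $D\ne0$, since $D$ has the entry $q'-q$ wherever $M$ has the entry $\mu$.

As $q'<\mu$, the matrix $M-D$ has the same support as $M$, so its graph is connected. As $\beta(M-D)=0$, it
is balanced, and is therefore the matrix of a single cycle, which is pure and null. The balanced matrix $D$
is the matrix of one or more further pure cycles.
\end{proof}

\subsection{Rationality of scl}

Let $\W$ be the finite set of nonempty cyclic words of length at most $L$ in the alphabet $T$, each regarded
as a typed cycle. Let $\PP\subset\W$ consist of the pure ones, and $\NN\subset\PP$ of those that are also null.
For $c\in\R_{\ge0}^m$, let $\lambda(c)$ be the minimum of
\begin{equation}\label{objective}
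\sum_jc_j|w_j|-\sum_{u\in\NN}y_u-\sum_{v\in\W}z_v
\end{equation}
over non-negative reals $(y_u)_{u\in\PP}$ and $(z_v)_{v\in\W}$ subject to
\begin{align}
\sum_{u\in\PP}y_uM(u)_{t,s(t')}&=\sum_{v\in\W}z_vM(v)_{t,t'}&&\text{for all }t,t'\in T,\label{constraint_one}\\
\sum_{u\in\PP}\sum_{t'\in T}y_uM(u)_{t,t'}&=c_j&&\text{for all $j$, and all $t$ in }w_j.\label{constraint_two}
\end{align}
The constraints bound the variables. They can be met by using the cycles of the identity of $T$ for $y$
and those of $s^{-1}$ for $z$, giving weight $c_j$ to the cycles in $w_j$. So the minimum exists, and by
\S~\ref{standard_subsection} the function $\lambda$ is the maximum of a finite, computable list of rational
linear functions of $c$.

\begin{proposition}\label{formula_proposition}
If $c\in\R_{\ge0}^m$ and $\sum c_jg_j\in B_1^H(G)$, then $2\,\scl(\sum c_jg_j)=\lambda(c)$.
\end{proposition}
\begin{proof}
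These vectors $c$ form a rational polyhedral cone, on which both sides are continuous and linear on rays.
We may thus assume that $c$ is nonzero and integral. Then $\prod g_j^{c_j}\in[G,G]$, because
$H_1(G;\Z)=\bigoplus A_i$ is torsion-free.

Take a rational minimizer $(y,z)$, and an integer $N>0$ clearing its denominators. Let $\pi$ consist of $Ny_u$
copies of each cycle $u$, and let $\rho$ consist of $Nz_v$ copies of each cycle $v$. By \eqref{constraint_one} and
Lemma~\ref{matching_lemma} we can arrange that $\sigma=\pi\rho^{-1}$ is a cover, of degree $Nc$ by
\eqref{constraint_two}. The cost of $\pi$ for $\sigma$ is $N\lambda(c)$, so Proposition~\ref{comparison_proposition} gives
$$2N\,\scl\Big(\sum c_jg_j\Big)\le\ell(\sigma)\le N\lambda(c).$$

Conversely, for any integer $N>0$ let $\sigma$ be the cover with one cycle spelling $w_j^{Nc_j}$ for each $j$ with
$c_j>0$. Choose a pure $\pi$ of cost $\ell(\sigma)$, and put $\rho=\sigma^{-1}\pi$. Replace $\pi$ and $\rho$ by
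the short permutations of Lemma~\ref{short_lemma}. Let $Ny_u$ count the cycles $u$ in the first of these, and
$Nz_v$ the cycles $v$ in the second. The matrices are unchanged, so $(y,z)$ satisfies \eqref{constraint_one} and
\eqref{constraint_two}. Neither $\nu(\pi)$ nor $\cyc(\rho)$ has decreased, so \eqref{objective} is at most
$\ell(\sigma)/N$. By Proposition~\ref{comparison_proposition},
$$N\lambda(c)\le\ell(\sigma)\le2\,\cl\Big(\sum g_j^{Nc_j}\Big)+m.$$
Dividing by $N$ and letting $N\to\infty$ gives $\lambda(c)\le2\,\scl(\sum g_j^{c_j})=2\,\scl(\sum c_jg_j)$.
\end{proof}

\begin{theorem}[Rationality]
On every finite dimensional rational subspace $V$ of $B_1^H(G)$ the function $\scl$ is piecewise rational
linear, and an algorithm computes it.
\end{theorem}
\begin{proof}
Let $V$ be spanned by finitely many given rational chains, and let $g_1,\dots,g_k$ be the nontrivial elements
occurring in them. (Triviality is decidable by the normal form in a free product.) Form the linear program
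for the list $g_1,\dots,g_k,g_1^{-1},\dots,g_k^{-1}$. A linear combination of the given chains has the form
$\sum a_jg_j=\sum a_j^+g_j+\sum a_j^-g_j^{-1}$, where $a_j^\pm=\max(\pm a_j,0)$. By
Proposition~\ref{formula_proposition},
$$\scl\Big(\sum a_jg_j\Big)=\tfrac12\,\lambda(a^+,a^-).$$
For each of the finitely many choices of signs of the $a_j$, the right side is the maximum of a finite,
computable list of rational linear functions.
\end{proof}

\begin{remark}
For comparison with \cite{Calegari_sails}, think of the cycles of $\sigma$ as the boundary of a surface, the
cycles of $\pi$ as outlining the pieces that map to the factors, and the cycles of $\rho$ as the regions that
map to the wedge point. Null cycles of $\pi$ correspond to disk vectors, and cost to $-\chi$. The proof makes no
use of this picture. We claim no practical advantage for our algorithm, since $L$ is very large.
\end{remark}

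\begin{remark}
The argument also recovers Chen's extension \cite{Chen_products}, in which the $A_i$ are any groups with
$\scl\equiv0$ on $B_1^H(A_i)$. Allow every element of every factor as a letter. Discard those $g_j$ of finite
order, which vanish in $C_1^H(G)$, and scale $c$ so that $\prod g_j^{c_j}\in[G,G]$. In
Proposition~\ref{comparison_proposition} the part of $[\pi]$ in $A_i$ lies in $B_1^H(A_i)$, so $\scl([\pi])=0$ by
hypothesis. For Lemma~\ref{short_lemma}, use Dickson's lemma: every subset of $\Z_{\ge0}^{T\times T}$ has finitely
many minimal elements for the entrywise order. The matrix of any pure null cycle is a minimal such matrix
plus a balanced one, so a suitable $L$ exists, although this does not compute it. Nothing else changes.
\end{remark}

\end{document}
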